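\documentclass[12pt]{iopart}

\usepackage{iopams}
\begin{document}

\title{Optimal tests of many-particle indistinguishability from entanglement duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entanglement duality reveals whether two particles are indistinguishable
although they never meet. We extend it to a quantitative test for $n$ bosons
with arbitrarily correlated internal states, and find the limits of all such
contact-free tests. If at most $k$ particles are entangled with one another,
the optimal worst-case rate for detecting distinguishability is exactly
$(n-\lceil n/k\rceil)/(n-1)$, except that it is $1/2$ for $n=4$, $k=2$. For
fixed $k$, the $n$-particle indistinguishability can be determined to within
order $n^{1-k}$, and no better. In particular, copies of the two-photon
duality experiment on randomly chosen pairs determine it to within $3/(n-2)$,
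with a number of runs independent of $n$. With $k=n$ the test is an exact
projective measurement, which no linear interferometer fed with $n\geq3$
unentangled particles can perform.
\end{abstract}

\pacs{03.65.Ud, 03.67.Ac, 03.65.Ta, 42.50.-p}
\maketitle

\section{Introduction}

Identical particles interfere fully only when none of their unobserved
variables tells them apart. The usual way to check this is to overlap them at a
beam splitter \cite{HOM}, where any interaction between them affects the
result. Bose and Home proposed an alternative \cite{BH}. Two indistinguishable
particles that are entangled in spin when labeled by path are also entangled in
path when labeled by spin, and this duality can be observed while they stay
apart. Ma {\it et al} \cite{Ma} observed it with two photons and saw it vanish
when the photons were made distinguishable. Later work treated Bell measurements
\cite{Moreva}, macroscopic states of light \cite{Lee} and reference frames
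\cite{KK}, and a related scheme was proposed for two distant atoms \cite{Roos}.
All of these involve two parties. For $n$ particles the standard measure of
indistinguishability is the weight $F$ of their unobserved variables on the
symmetric subspace \cite{Shch15,Schadow,Robbio}, and the existing methods for
certifying it bring the particles together. Bounds from two-particle marginals
\cite{Englbrecht,Shch26} leave $1-F$ uncertain by a factor of order $n$. The
strongest results we know are due to Robbio {\it et al} \cite{Robbio}. For
separable states, they obtain $2p-1\leq F\leq p$ from the pass probability $p$
of an $n$-mode Fourier interferometer. For general states, they estimate $F$
without bias using randomly chosen Fourier interferometers on up to $n$ modes.
Both methods need a number of runs independent of $n$.

In this paper we show that neither contact nor large interferometers are needed,
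and we determine how much entanglement must take the place of contact. We prove
four facts. The first gives the exact relation between $F$ and the entanglement
fidelities in the two labelings, for any $n$ and any source. The second gives
the optimal detection rate of contact-free tests for every $n$ and every
entanglement depth $k$. Already for pairs it yields $2p-1\leq F\leq p$, with no
separability assumption. The third gives the optimal accuracy with which such
tests can determine $F$. The fourth shows that the best contact-free test is
strictly better than every interferometric test on unentangled particles.

Several of our tools are known: permutation tests \cite{Barenco}, their randomly
relabeled subgroup versions and the connection with Kostka numbers
\cite{Buhrman}, distributed swap tests controlled by
Greenberger--Horne--Zeilinger (GHZ) states \cite{LeGall}, and the spectral gap
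as a figure of merit for verification \cite{Pallister}. Swap tests on random
matchings were recently applied to the state identity problem \cite{Hung}. Our
contribution is the sharp bounds, valid for all states, together with the
matching limits. They rest on two inequalities for Young tableaux that are
proved in the appendix.

\section{Theoretical background}

Consider $n\geq2$ bosons, one in each of the paths $1,\ldots,n$. Each has a
controllable variable that we call spin. Each also has hidden variables, such as
frequency and arrival time, in a space $\mathcal{H}$ of finite dimension at
least $n$. The apparatus neither changes nor resolves the hidden variables, and
it uses no auxiliary particles. With the particles labeled by path, the hidden
variables are in an arbitrary state $\rho$ on $\mathcal{H}^{\otimes n}$. For a
permutation $g\in S_n$, let $U_g$ move the $i$th tensor factor to position
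$g(i)$. The indistinguishability is
\begin{equation}
F=\mathrm{Tr}\,\rho P,\qquad P=\frac{1}{n!}\sum_{g\in S_n}U_g .
\end{equation}
It equals the fidelity with the closest state of perfectly indistinguishable
particles \cite{Schadow,Robbio}.

To extend the duality, take spins with $n$ levels and put
\begin{equation}
|\Phi\rangle=\frac{1}{\sqrt{n!}}\sum_{g\in S_n}|g\rangle,\qquad
|g\rangle=|g(1),\ldots,g(n)\rangle .
\end{equation}
For $n=2$ this is the state prepared in Ref.~\cite{Ma}. Let
$a^\dagger_{i,s,\kappa}$ create a particle with path $i$, spin $s$ and hidden
state $\kappa$. These operators commute, so
\begin{equation}
\prod_i a^\dagger_{i,\,g(i),\,\kappa_i}
=\prod_s a^\dagger_{g^{-1}(s),\,s,\,\kappa_{g^{-1}(s)}} .
\label{relabel}
\end{equation}
Labeling by spin therefore turns $|g\rangle|\psi\rangle$ into
$|g^{-1}\rangle U_g|\psi\rangle$, where the first factor now lists paths. The
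state $|\Phi\rangle$ is unchanged by $g\to g^{-1}$. Hence the fidelities $F_A$
and $F_B$ with $|\Phi\rangle$ in the two labelings are the expectation values of
the projectors
\begin{equation}
A=|\Phi\rangle\langle\Phi|\otimes 1,\qquad B=W^\dagger AW,\qquad
W=\sum_g|g\rangle\langle g|\otimes U_g .
\end{equation}

A second encoding lets us read the dual fidelity from one local measurement.
Choose permutations $g_0,\ldots,g_{d-1}$ and prepare $d$-level spins in the GHZ
state $d^{-1/2}\sum_a|a,\ldots,a\rangle$. The dual label of a particle with path
$i$ and spin $a$ is $g_a(i)$, and a separate channel guides it to the station
with that number. As in Eq.~(\ref{relabel}), the state labeled by stations is
$d^{-1/2}\sum_a|a,\ldots,a\rangle U_{g_a}|\psi\rangle$. In every branch each
station receives exactly one particle, so the particles never meet.

Each station measures its spin in the Fourier basis, and we accept if the
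outcomes sum to zero modulo $d$. Each of the $d^{n-1}$ accepted strings acts on
$|\psi\rangle$ as $d^{-(n+1)/2}\sum_aU_{g_a}$, so
\begin{equation}
\Pr(\mathrm{accept})=\mathrm{Tr}\,\rho M^\dagger M,\qquad
M=\frac1d\sum_aU_{g_a} .
\label{dual}
\end{equation}
We call this the duality test for the list $(g_a)$. If the list is a group,
$M^\dagger M$ projects onto the vectors fixed by that group. For the list
$(e,g)$, with $e$ the identity, the spins are qubits and
$2M^\dagger M-1=(U_g+U_g^\dagger)/2$.

We compare these tests with the following general class. In each run a setting
is drawn at random, independently of $\rho$. It divides the particles into
blocks of size at most $k$ and specifies a spin state, of any dimension, that is
a product over the blocks. We may take this state to be pure, since mixing can
be included in the choice of setting. The particles then undergo an arbitrary
one-particle evolution of location and spin. Finally the occupied locations are
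recorded and any measurement, possibly joint, is made on the spins. We call this
a test of \emph{depth} $k$. It is \emph{contact-free} if, for every $\rho$, two
particles are found at the same location with probability zero.

A test that accepts or rejects is required to accept with certainty when $F=1$.
Its \emph{detection rate} is the largest $\gamma$ such that
\begin{equation}
\Pr(\mathrm{reject})\geq\gamma\,(1-F)\qquad\mbox{for all }\rho .
\end{equation}
A source with $F\leq1-\epsilon$ then survives
$\lceil\ln(1/\delta)/(\gamma\epsilon)\rceil$ independent runs with probability
at most $\delta$.

We use the standard representation theory of $S_n$ \cite{Sagan}. For a partition
$\lambda$ of $n$, let $\chi_\lambda$ be the irreducible character, $f_\lambda$
its degree, and $\Pi_\lambda$ the corresponding isotypic projector on
$\mathcal{H}^{\otimes n}$. Thus $P=\Pi_{(n)}$. The state
$\rho_\lambda=\Pi_\lambda/\mathrm{Tr}\,\Pi_\lambda$ satisfies
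$\mathrm{Tr}\,\rho_\lambda U_g=\chi_\lambda(g)/f_\lambda$. By Schur's lemma,
\begin{equation}
\frac{1}{n!}\sum_{h\in S_n}U_{hgh^{-1}}
=\sum_\lambda\frac{\chi_\lambda(g)}{f_\lambda}\,\Pi_\lambda .
\label{schur}
\end{equation}
For blocks of sizes $\mu=(\mu_1,\ldots,\mu_\ell)$, let $Y$ be the group of
permutations that preserve each block, and let $P_Y$ be the average of $U_g$
over $Y$. The average of $\chi_\lambda$ over $Y$ is the Kostka number
$K_{\lambda\mu}$, which counts the semistandard tableaux of shape $\lambda$ and
content $\mu$.

\section{Mathematical facts}

We first ask what the two entanglement fidelities imply when nothing is assumed
about the source, so that spins and hidden variables may be correlated.

\medskip\noindent\textbf{Fact 1.} {\it Every state with one particle in each
path satisfies
\begin{equation}
F_A+F_B-1\leq F\leq 1-|F_A-F_B| .
\label{fact1}
\end{equation}
Every triple of numbers in $[0,1]$ that satisfies these inequalities occurs.}
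\medskip

To prove this, note that $AW^\dagger A=AP$ and $U_gP=PU_g=P$. Hence $AB=APW=AP$
and $BP=W^\dagger AP=AP$. Since $AP$ is Hermitian, the projectors $A$, $B$, $P$
commute, and the product of any two is the same. Their joint eigenvalues can
therefore only be $111$, $100$, $010$, $001$ and $000$. Call the probabilities
of the first four $x$, $y_A$, $y_B$, $y_P$. Then $F_A=x+y_A$, $F_B=x+y_B$ and
$F=x+y_P$. It follows that $F_A+F_B-1\leq x\leq F$ and
$|F_A-F_B|\leq y_A+y_B\leq1-F$.

For the converse, take unit vectors with $P\psi=\psi$ and $P\psi'=0$. The five
joint eigenvalues are realized by $\Phi\otimes\psi$, $\Phi\otimes\psi'$,
$W^\dagger(\Phi\otimes\psi')$, $|1,\ldots,1\rangle\otimes\psi$ and
$|1,\ldots,1\rangle\otimes\psi'$. Mix them with $x=\min(F_A,F_B,F)$. The first
four weights are nonnegative and sum to $F_A+F_B+F-2x$, which is at most $1$ by
Eq.~(\ref{fact1}). This completes the proof.

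Thus perfect duality forces perfect indistinguishability, and if $F_A=1$ the
dual fidelity equals $F$. Dual entanglement alone proves nothing, because the
eigenvalue $010$ occurs.\footnote{If $F_B$ is conditioned on an event of
probability $c$ in which all spins differ, the same proof gives
$F_A+cF_B-c\leq F\leq1-F_A+cF_B$, and hence $F_A+F_B-1\leq F\leq1-F_A+F_B$. With
ideal analyzers, the fidelities $0.985$ and $0.938$ of Ref.~\cite{Ma} would give
$0.923\leq F\leq0.953$. This is only an illustration, since the polarization
concurrence $0.901$ quoted there is below the general lower bound $2F_A-1$.}

From here on the spins are prepared as specified, without disturbing $\rho$. The
limits on contact-free tests come from the following \emph{block property}: for
a fixed setting, the measurement operator of every outcome is a linear
combination of the $U_g$ with $g\in Y$.

To see this, first give the particles mutually orthogonal hidden states. They
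then behave as labeled particles, and their final state of location and spin is
a product over the blocks. If two blocks could each occupy the same location,
they would do so simultaneously with positive probability. So different blocks
occupy disjoint sets of locations.

The same labeled amplitudes govern the evolution for every hidden state $\psi$.
Fix a set $S$ of $n$ occupied locations, and number them using one assignment of
particles to $S$ that has nonzero amplitude. By disjointness, every other such
assignment differs from it by an element of $Y$. The part of the state with
occupied set $S$ is thus $\sum_{g\in Y}|\phi_{S,g}\rangle U_g|\psi\rangle$, with
spin vectors $\phi_{S,g}$ that do not depend on $\psi$. A spin measurement
operator $E$ then acts on the hidden variables as
$\sum_{g,h\in Y}\langle\phi_{S,h}|E|\phi_{S,g}\rangle U_{h^{-1}g}$, as claimed.

\medskip\noindent\textbf{Fact 2.} {\it For $1\leq k\leq n$, the largest
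detection rate of a contact-free test of depth $k$ is
\begin{equation}
\gamma_{n,k}=\frac{n-\lceil n/k\rceil}{n-1},
\label{fact2}
\end{equation}
except that $\gamma_{4,2}=1/2$. It is attained by duality tests on random
blocks.}
\medskip

For the upper bound, let $\Omega$ be the acceptance operator of one setting. By
the block property, $\Omega P_Y$ is a multiple of $P_Y$. The multiple is $1$,
because $\Omega P=P$ and $P_YP=P$. Since $\Omega\geq0$, we get $\Omega\geq P_Y$.
The state $\rho_{(n-1,1)}$ has $F=0$, yet a setting with $\ell$ blocks accepts
it with probability at least
\begin{equation}
\frac{K_{(n-1,1)\mu}}{f_{(n-1,1)}}=\frac{\ell-1}{n-1}
\geq\frac{\lceil n/k\rceil-1}{n-1} .
\end{equation}
For $n=4$, $k=2$ we use $\rho_{(2,2)}$ instead. It has $f_{(2,2)}=2$ and
$K_{(2,2)\mu}\geq1$ for every allowed $\mu$.

To attain the bound, take $\ell=\lceil n/k\rceil$ blocks, all but possibly one
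of size $k$, and assign the particles to them uniformly at random. On each block
run the duality test for the list of all its permutations. Accept if all blocks
accept. By Eq.~(\ref{dual}) each setting has $\Omega=P_Y$. By Eq.~(\ref{schur})
the average over settings is $\sum_\lambda(K_{\lambda\mu}/f_\lambda)\Pi_\lambda$.
In the appendix we prove that, for every $\mu$ with $\ell$ parts,
\begin{equation}
\frac{K_{\lambda\mu}}{f_\lambda}\leq\frac{\ell-1}{n-1}
\qquad\mbox{for all }\lambda\neq(n),
\label{kostka}
\end{equation}
except that the ratio is $1/2$ for $\lambda=\mu=(2,2)$. This proves Fact 2.

Without entanglement the rate is zero. With pairs it is already at least $1/2$
for every $n$. So the probability $p$ that all $\lfloor n/2\rfloor$ random pairs
pass the two-particle duality test obeys
\begin{equation}
2p-1\leq F\leq p\qquad\mbox{for all }\rho .
\label{sandwich}
\end{equation}
The same measurements say much more if we record the parity of the number of
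pairs that fail.

\medskip\noindent\textbf{Fact 3.} {\it For every fixed $k\geq2$ and all large
$n$, duality tests of depth $k$ with qubit spins yield a score $X$, bounded by a
constant depending only on $k$, such that
\begin{equation}
|\langle X\rangle-F|\leq b_{n,k}\,(1-F)\quad\mbox{for all }\rho,\qquad
b_{n,k}=O(n^{1-k}).
\label{fact3}
\end{equation}
For $k=2$ the score is $\pm1$, and one may take $b_{n,2}=3/(n-2)$ for all
$n\geq3$ and $b_{n,2}=1/(n-4)$ for large $n$. Conversely, for any $k<n$ there
are two states that give identical statistics in every contact-free test of
depth $k$, and whose values of $F$ differ by at least $2\beta_{n,k}$, where
\begin{equation}
\beta_{n,k}=\frac{n-k}{n+\sum_{j=1}^k2^{j-1}{n\choose j}} .
\label{beta}
\end{equation}}
\medskip

No number of runs can guarantee an error below $\beta_{n,k}$. The optimal
worst-case error is therefore of exact order $n^{1-k}$. For pairs
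$\beta_{n,2}=(n-2)/[n(n+1)]$, so the optimal error is $(1+o(1))/n$, including
the constant. Since $X$ is bounded, $O(\epsilon^{-2}\ln(1/\delta))$ runs
determine $\langle X\rangle$ to within $\epsilon$ with confidence $1-\delta$,
whatever $n$ is.

We first construct $X$ for $n=km$. Divide the particles at random into $m$
ordered blocks of size $k$. Let $\pi$ be a uniformly random permutation on the
first block and a uniformly random $k$-cycle on each other block. On each block
run the duality test for the identity and the restriction of $\pi$. Let $X=+1$
if an even number of blocks reject, and $X=-1$ otherwise. For $k=2$ this amounts
to testing all pairs and ignoring the first with probability $1/2$.

Each block contributes a factor $(U+U^\dagger)/2$ to the mean of $X$. Inverting
$\pi$ on one block does not change its distribution, so $\langle X\rangle$ is
the average of $\mathrm{Tr}\,\rho U_\pi$. With a bar denoting the average over
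$\pi$, Eq.~(\ref{schur}) gives
\begin{equation}
\langle X\rangle=F+\sum_{\lambda\neq(n)}e_\lambda\,\mathrm{Tr}\,\rho\Pi_\lambda,
\qquad e_\lambda=\overline{\chi_\lambda(\pi)}/f_\lambda .
\end{equation}
It suffices to bound $|e_\lambda|$. Apply the Murnaghan--Nakayama rule
\cite{Sagan} to the $m-1$ cycles. This removes $m-1$ ribbons (rim hooks) of $k$
cells from $\lambda$ and leaves a character $\chi_\nu$ of $S_k$. Its average
over the first block is $1$ for $\nu=(k)$ and $0$ otherwise. Hence
\begin{equation}
|e_\lambda|\leq R_\lambda/f_\lambda\leq D_\lambda/f_\lambda .
\label{ribbon}
\end{equation}
Here $D_\lambda$ counts the ways to build $\lambda$ by adding $m$ such ribbons
in turn, and $R_\lambda$ counts those that begin with the row $(k)$.

We need two published estimates. Fomin and Lulov \cite{FL} proved
$D_\lambda\leq m!\,k^m(f_\lambda/n!)^{1/k}$, which by Stirling's formula gives
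\begin{equation}
D_\lambda/f_\lambda=O\left((\sqrt n/f_\lambda)^{(k-1)/k}\right).
\label{fl}
\end{equation}
Also, for each fixed $j$ there is a constant $c_j>0$ such that
$f_\lambda\geq c_jn^j$ whenever the first row and the first column of $\lambda$
both have at most $n-j$ cells \cite{Rasala,EFP}. Let the longer of the two have
exactly $n-j$ cells, with $n$ large and $\lambda\neq(n)$. There are three cases.

(i) If $j>k$, then $f_\lambda\geq c_{k+1}n^{k+1}$, and Eq.~(\ref{fl}) gives
$|e_\lambda|=o(n^{1-k})$ uniformly in $\lambda$.

(ii) Suppose $j\leq k$ and the row is the longer. Consider the first ribbon that
is not contained in the first row. It contains the first cell of the second row.
The first row already has at least $k$ cells, so the ribbon is too short to
reach its end and lies entirely below it. Thus $R_\lambda=0$ for $j<k$. For
$j=k$ the whole sequence is fixed by the step at which this ribbon is added, so
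$R_\lambda\leq m$.

(iii) Suppose $j\leq k$ and the column is the longer. The initial row already
has $k-1$ cells outside the first column. Thus $R_\lambda=0$ for $j<k-1$, and
$R_\lambda\leq1$ for $j=k-1$. For $j=k$ the sequence is fixed by the step that
adds the one remaining cell outside the column, so $R_\lambda\leq m$.

In cases (ii) and (iii) the bound $f_\lambda\geq c_jn^j$ now gives
$|e_\lambda|=O(n^{1-k})$. This proves Eq.~(\ref{fact3}) when $k$ divides $n$.

For general $n$, let $r$ be its remainder modulo $k$. Leave out $s$ random
particles, where $s\in\{r,r+k,\ldots,r+(k-2)k\}$, and use the score above on the
rest. By the branching rule its coefficients are
\begin{equation}
e_\lambda(s)=\sum_{\nu}\frac{f_\nu f_{\lambda/\nu}}{f_\lambda}\,e_\nu
={s\choose j}\frac{f_{\lambda^*}}{f_\lambda}+O(n^{1-k})\qquad(n\geq2s).
\label{branch}
\end{equation}
Here $\nu$ runs over the partitions of $n-s$, $f_{\lambda/\nu}$ counts standard
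skew tableaux, and the weights multiplying $e_\nu$ sum to $1$. The explicit term
comes from $\nu=(n-s)$. In it, $\lambda^*$ is $\lambda$ without its first row,
and $j$ now denotes the size of $\lambda^*$.

Choose the Lagrange weights $w_s$ for which $\sum_sw_sq(s)=q(0)$ for all
polynomials $q$ of degree at most $k-2$. Draw $s$ uniformly and multiply the
score by $(k-1)w_s$. The new coefficient $\sum_sw_se_\lambda(s)$ is exactly $1$
for $\lambda=(n)$. The explicit term of Eq.~(\ref{branch}) cancels for
$1\leq j\leq k-2$. It is $O(n^{1-k})$ for $k-1\leq j\leq s$, and it is zero for
$j>s$. This proves Eq.~(\ref{fact3}) for all large $n$.

For $k=2$ we can give the constants. In the appendix we prove that, for even
$n$,
\begin{equation}
\frac{D_\lambda}{f_\lambda}\leq\frac{3}{n-1}
\qquad\mbox{unless $\lambda$ is a single row or column.}
\label{domino}
\end{equation}
A single column has $R_\lambda=0$, so $|e_\lambda|\leq3/(n-1)$ for all
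$\lambda\neq(n)$. For large even $n$, cases (i)--(iii) improve this to
$1/(n-3)$, because $f_\lambda=n-1$ for $j=1$ and $f_\lambda\geq n(n-3)/2$ for
$j=2$. For odd $n$ we have $s=1$, and $e_\lambda(1)$ is an average of
coefficients $e_\nu$ for $n-1$ particles. The row $\nu=(n-1)$ appears only for
$\lambda=(n)$ and $\lambda=(n-1,1)$. In the latter case $e_\lambda(1)=1/(n-1)$,
since $R_{(n-2,1)}=0$. The stated values of $b_{n,2}$ follow.

For the converse in Fact 3, let $N_j(g)$ be the number of $j$-cycles of $g$, and
expand
\begin{equation}
\varphi(g)=n-\sum_{j=1}^kjN_j(g)=\sum_\lambda\alpha_\lambda\chi_\lambda(g).
\end{equation}
The coefficients are real. The function $\varphi$ vanishes on every group $Y$
whose blocks have size at most $k$. The mean of $jN_j$ over $S_n$ is $1$, so
$\alpha_{(n)}=n-k$.

On $S_j$, the function equal to $j$ on $j$-cycles and to zero elsewhere is
$\sum_{i=0}^{j-1}(-1)^i\chi_{(j-i,1^i)}$. The degrees of these characters add up
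to $2^{j-1}$. Extending this function trivially to $S_j\times S_{n-j}$ and
inducing to $S_n$ gives $jN_j$, and induction multiplies degrees by
${n\choose j}$. Therefore
\begin{equation}
2Z\equiv\sum_\lambda|\alpha_\lambda|f_\lambda
\leq n+\sum_{j=1}^k2^{j-1}{n\choose j}.
\end{equation}
Since $\varphi(e)=0$, the positive and the negative coefficients each contribute
$Z$ to this sum. So
\begin{equation}
\rho_\pm=\frac1Z\sum_{\lambda:\ \pm\alpha_\lambda>0}
|\alpha_\lambda|f_\lambda\,\rho_\lambda
\end{equation}
are states, and $\mathrm{Tr}\,(\rho_+-\rho_-)U_g=\varphi(g)/Z$. By the block
property they give identical statistics. Their values of $F$ are
$(n-k)/Z\geq2\beta_{n,k}$ and $0$. This completes the proof of Fact 3.

An exact contact-free measurement of $F$ thus requires depth $n$. At that depth
qubits suffice, since the score above with $m=1$ has $\langle X\rangle=F$. With
larger spins, the test of Fact 2 has acceptance operator exactly $P$. Allowing
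the particles to meet cannot reproduce this without entanglement.

\medskip\noindent\textbf{Fact 4.} {\it Let $n\geq3$. Send particles with
unentangled spins through a linear interferometer, which may be random and may
have any number of modes, and count them in every output mode. Any test of this
kind has $\gamma<1=\gamma_{n,n}$.}
\medskip

Suppose that $\gamma=1$. Every setting has $\Omega\geq P$ and the average is
$P$, so some setting has $\Omega=P$. Let $V_{xi}$ be its amplitude from input
$i$ to output mode $x$, with spin included in $x$, so that $V^\dagger V=1$. The
outcome with particles in modes $x_1,\ldots,x_n$ has a measurement operator
proportional to $T^\dagger T$, where
\begin{equation}
T=\sum_gt_gU_g,\qquad t_g=\prod_iV_{x_{g(i)}i} .
\end{equation}
If this outcome is accepted, then $T=TP$. The $U_g$ are linearly independent
because $\dim\mathcal{H}\geq n$, so all $t_g$ are equal. If they are nonzero,
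the rows $x_1,\ldots,x_n$ of $V$ have no zero entry. Comparing permutations that
differ by a transposition then shows that all their $2\times2$ minors vanish.
These rows are therefore proportional.

Sort the nonzero rows of $V$ into classes of proportional rows. Each class
contributes to $V^\dagger V$ a matrix $H$ of rank one and trace $w\leq1$, and
these traces add up to $n$. Indistinguishable bosons all leave within one given
class with probability
\begin{equation}
\mathrm{per}\,H=n!\prod_iH_{ii}\leq n!\,(w/n)^n\leq n!\,w/n^n .
\end{equation}
Summing over classes, they are accepted with probability at most
$n!/n^{n-1}<1$. This contradicts $\Omega=P$ and proves Fact 4.

The results for pairs also improve ordinary photonic tests. The two-particle
duality test has the same acceptance operator as bunching at a balanced beam
splitter \cite{GE}. So Eq.~(\ref{sandwich}) and the $k=2$ case of
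Eq.~(\ref{fact3}) hold unchanged for one layer of $\lfloor n/2\rfloor$ beam
splitters acting on randomly paired photons. This needs no entangled source and
only coincidence detection. It gives the two-sided bound of Ref.~\cite{Robbio}
for arbitrary states, and it determines $1-F$ with a relative bias of at most
$3/(n-2)$, although no more than two photons ever interfere.

\section{Conclusion}

In summary, entanglement duality gives a quantitative test of the
indistinguishability of any number of bosons that never meet. Duality tests
attain the exact optimal detection rate at every entanglement depth, and the
optimal order of accuracy at every fixed depth. For pairs they use only copies
of a measurement that has already been demonstrated \cite{Ma}, together with a
random choice of pairing.

The results are theoretical. Facts 2--4 assume ideal spin preparation and no
loss, and the test that attains Eq.~(\ref{fact2}) uses spins with $k!$ levels.
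The limits in Facts 2 and 3 apply when the probability of contact is strictly
zero, and we make no claim about tests in which it is merely small.

\appendix
\section{Two inequalities for Young tableaux}

\noindent{\it Proof of Eq.~(\ref{kostka}).} We use induction on $\ell$. For
$\ell=1$ the Kostka number is zero. For $\ell\geq2$, let $t$ be the smallest
part of $\mu$, and let $\tilde\mu$ be $\mu$ with that part removed.

If $\tilde\mu=(2,2)$ we check the claim directly. For $\mu=(2,2,1)$, the shapes
$(4,1)$, $(3,2)$, $(3,1,1)$, $(2,2,1)$ give the ratios $2/4$, $2/5$, $1/6$,
$1/5$. For $\mu=(2,2,2)$, the shapes $(5,1)$, $(4,2)$, $(4,1,1)$, $(3,3)$,
$(3,2,1)$, $(2,2,2)$ give $2/5$, $3/9$, $1/10$, $1/5$, $2/16$, $1/5$. All other
$\lambda\neq(n)$ give zero.

Now let $\tilde\mu\neq(2,2)$. Deleting the $t$ largest entries of a tableau
gives
\begin{equation}
K_{\lambda\mu}=\sum_\nu K_{\nu\tilde\mu},\qquad f_\lambda\geq\sum_\nu f_\nu ,
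\end{equation}
where both sums run over the $\nu$ for which $\lambda/\nu$ is a horizontal strip
of $t$ cells. If $\nu=(n-t)$ does not occur, the induction hypothesis gives
\begin{equation}
\frac{K_{\lambda\mu}}{f_\lambda}\leq\frac{\ell-2}{n-t-1}\leq\frac{\ell-1}{n-1}.
\end{equation}
The last step is equivalent to $t(\ell-1)\leq n-1$, which holds because
$t\ell\leq n$.

If $\nu=(n-t)$ does occur, then $\lambda=(n-j,j)$ with $1\leq j\leq t$, and so
$n\geq j\ell$. A tableau of content $\mu$ is determined by its second row, whose
entries lie in $\{2,\ldots,\ell\}$. Hence
$K_{\lambda\mu}\leq{j+\ell-2\choose j}$. Since
$f_\lambda={n\choose j}-{n\choose j-1}$, it suffices to show
\begin{equation}
(n-1)\prod_{i=0}^{j-2}(\ell+i)\leq(n-2j+1)\prod_{i=0}^{j-2}(n-i).
\end{equation}
For $j=1$ this is an equality. For $j=2$ it reads $(n-1)\ell\leq n(n-3)$, which
follows from $\ell\leq n/2$ when $n\geq5$. The case $j=2$, $n=4$ is the stated
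exception. For $j\geq3$, cancel the factor $n-1$. From $n\geq3\ell$ and
$n-2j+1\geq j(\ell-2)+1\geq3\ell-5$ we get
\begin{equation}
\ell(\ell+1)\leq3\ell(3\ell-5)\leq n(n-2j+1).
\end{equation}
The remaining factors satisfy $\ell+i\leq n-i$ for $2\leq i\leq j-2$, because
$n\geq\ell+2(j-1)$. This completes the induction.

\medskip\noindent{\it Proof of Eq.~(\ref{domino}).} Here $n=2m$ and the ribbons
are dominoes. We use induction on $m$. There is nothing to prove for $m=1$, so
let $n\geq4$ and assume $D_\lambda\neq0$. Both $D_\lambda$ and $f_\lambda$ are
unchanged by transposing $\lambda$.

First suppose that removing some domino leaves a single row or column. Up to
transposition, $\lambda$ is then $(n-2,2)$ or $(n-2,1,1)$. These have
$D_\lambda=m$ and $m-1$, and ratios $1/(n-3)$ and $1/(n-1)$. Both are at most
$3/(n-1)$.

Next let $\lambda$ be an $a\times b$ rectangle with $a,b\geq2$. In terms of the
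hook lengths $h$, we have $f_\lambda=n!/\prod h$ \cite{Sagan} and
$D_\lambda=2^mm!/\prod_{h\ \mathrm{even}}h$ \cite{FL}. Thus
\begin{equation}
\frac{D_\lambda}{f_\lambda}=\frac{1}{(n-1)!!}\prod_{h\ \mathrm{odd}}h .
\end{equation}
The hook lengths are $i+j-1$ with $1\leq i\leq a$ and $1\leq j\leq b$. Exactly
$m$ of them are odd, and we list these as $h_1\leq\cdots\leq h_m$. Then $h_1=1$,
$h_2=3$, and $h_3=3$ if $m\geq3$. Consecutive entries differ by at most $2$, so
$h_i\leq2i-3$ for $i\geq3$. The product is at most $3\,(n-3)!!$, which gives the
claim.

In the remaining case $\lambda$ has at least two corners, that is, removable
cells, and the induction hypothesis applies to every shape $\nu$ obtained by
removing a domino. In a standard tableau, the entries $n$ and $n-1$ either form
a domino or occupy two different corners of $\lambda$. Therefore
\begin{equation}
D_\lambda=\sum_\nu D_\nu\leq\frac{3}{n-3}\sum_\nu f_\nu
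=\frac{3}{n-3}\Big(f_\lambda-\sum_{c\neq c'}f_{\lambda-c-c'}\Big),
\label{step}
\end{equation}
where the last sum runs over ordered pairs of corners.

Put $q_c=f_{\lambda-c}/f_\lambda$, so that $\sum_cq_c=1$. By the hook formula,
$nq_c$ is the product of $h/(h-1)$ over the other cells whose hooks contain $c$.
There is at least one such cell, and $h\leq n$, so $q_c\geq1/(n-1)$. As there
are at least two corners, $q_c(1-q_c)\geq(n-2)/(n-1)^2$ for each of them.

For two different corners, exactly one cell has both in its hook. If its hook
length is $h$, then $3\leq h\leq n$, and the hook formula gives
\begin{equation}
\frac{f_{\lambda-c-c'}}{f_\lambda}
=q_cq_{c'}\,\frac{n}{n-1}\,\frac{(h-1)^2}{h(h-2)}
\geq q_cq_{c'}\,\frac{n-1}{n-2}.
\end{equation}
Summing over ordered pairs,
\begin{equation}
\sum_{c\neq c'}\frac{f_{\lambda-c-c'}}{f_\lambda}
\geq\frac{n-1}{n-2}\sum_cq_c(1-q_c)\geq\frac{2}{n-1}.
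\end{equation}
Inserting this in Eq.~(\ref{step}) gives $D_\lambda\leq3f_\lambda/(n-1)$, which
completes the induction.

\end{document}
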